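\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{counterexample}[lemma]{Counterexample}
\newtheorem{para}[lemma]{}

\begin{document}

\title{Proper actions, invariant metrics and orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a metrizable locally compact group $G$ is $\sigma$-compact if and only if every proper action of $G$ on a locally compact metrizable space $X$ preserves a compatible metric. This answers a question of Abels, Manoussos and Noskov. It follows from a classification of orbit spaces: a totally disconnected locally compact space has the form $G\backslash X$ if and only if it is locally metrizable and splits into open pieces which need no more compact sets to cover them than $G$ does. For $G$ $\sigma$-compact and non-compact, and $X$ metrizable but not necessarily locally compact, a locally ultrametrizable space has the form $G\backslash X$ if and only if it is regular and has a point-countable base.
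\end{abstract}

\noindent{\scshape Subject classification} [2020]: Primary 54H15; Secondary 54D20, 54E35, 22F05.

\noindent{\scshape Keywords:} Proper action, invariant metric, orbit space, paracompact space, point-countable base.

\section{Introduction}

We investigate which spaces occur as orbit spaces of proper actions on metrizable spaces. The motivation is the problem of invariant metrics. Palais \cite{P} proved in 1961 that a proper action of a Lie group on a separable metrizable space preserves a compatible metric. Koszul \cite{K} obtained such a metric for proper actions on locally compact $\sigma$-compact metrizable spaces, and Abels, Manoussos and Noskov \cite{AMN} showed that in this case it can be chosen proper.

Without countability assumptions everything depends on the orbit space. An invariant compatible metric on $X$ exists if and only if $G\backslash X$ is paracompact, see theorem \ref{metric}. In \cite[10.5]{AMN} it is asked whether such a metric always exists when $X$ is locally compact and metrizable. Here is the answer.

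\begin{theorem}\label{A}
For a metrizable locally compact group $G$ the following are equivalent.
\begin{itemize}
\item[a)] Every proper action of $G$ on a locally compact metrizable space preserves a compatible metric.
\item[b)] $G$ is $\sigma$-compact.
\end{itemize}
\end{theorem}

The implication from b) to a) is elementary, given theorem \ref{metric}. The converse comes from a description of the orbit spaces which occur. For a space $Z$ let $\kappa(Z)$ be the least infinite cardinal $\kappa$ such that $Z$ is a union of at most $\kappa$ compact sets. We write \emph{clopen} for open and closed.

\begin{theorem}\label{B}
Let $G$ be a metrizable locally compact group. Let $Y$ be a locally compact space in which every point has a clopen $\sigma$-compact neighborhood, for instance a totally disconnected locally compact space. Then the following are equivalent.
\begin{itemize}
\item[a)] $Y$ is the orbit space of a proper action of $G$ on a locally compact metrizable space.
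\item[b)] $Y$ is locally metrizable and is a topological sum of spaces $Y_j$ with $\kappa(Y_j)\le\kappa(G)$.
\end{itemize}
If b) holds, the action can be chosen free.
\end{theorem}

Thus the space $\omega_1$ of countable ordinals has a metrizable regular covering space, and any uncountable group can serve as the group of deck transformations. Some hypothesis on $Y$ is needed in theorem \ref{B}. At the opposite end from the totally disconnected spaces the answer to the question is positive for every group, so that the long line, for example, is not such an orbit space.

\begin{theorem}\label{C}
Suppose a locally compact group $G$ acts properly on a locally compact metrizable space $X$ and $G\backslash X$ is locally connected. Then there is a $G$-invariant compatible metric on $X$.
\end{theorem}

We also classify the orbit spaces, in dimension zero, when $X$ need not be locally compact. Proper is then understood in the sense of Palais. Call a space \emph{locally ultrametrizable} if every point has an open neighborhood whose topology is given by an ultrametric. A family of sets is \emph{point-countable} if every point lies in only countably many of them.

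\begin{theorem}\label{D}
Let $Y$ be a locally ultrametrizable space.
\begin{itemize}
\item[a)] $Y$ is the orbit space of a proper action of some locally compact group on a metrizable space if and only if $Y$ is regular. In this case every metrizable locally compact group $G$ with $\kappa(G)\ge\max(|Y|,\aleph_1)$ has such an action.
\item[b)] Let $G$ be a $\sigma$-compact locally compact group which is not compact. Then $Y$ is the orbit space of a proper action of $G$ on a metrizable space if and only if $Y$ is regular and has a point-countable base.
\end{itemize}
\end{theorem}

So in b) all groups, from $\mathbb Z$ and $\mathbb R$ onwards, have the same locally ultrametrizable orbit spaces. This statement is an equivariant analogue of Ponomarev's theorem \cite{Po} that the $T_1$-spaces with a point-countable base are the images of metrizable spaces under open maps with separable fibers.

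Earlier published work gives conditions under which the orbit space is paracompact. Besides \cite{P} and \cite{K} we mention Antonyan and de Neymet \cite{AN}, and Antonyan \cite{An}, who treats a locally compact subgroup acting on a topological group. H\'ajek \cite{H} and Abels \cite{A2} conjectured that the orbit space of a paracompact proper $G$-space is always paracompact. Any non-paracompact space covered by theorems \ref{B} and \ref{D} contradicts this. The point of these theorems is that they identify what remains true: in their range, the easy necessary conditions of section \ref{nec} are the only restrictions. We do not obtain a classification for arbitrary $Y$. Examples and open questions are collected in the last section.

\section{Preliminaries}

All spaces are Hausdorff and $G$ is a locally compact group. For a continuous action of $G$ on $X$ we denote by $\pi:X\to G\backslash X$ the orbit map, which is open. For $A,B\subset X$ put
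$$G_{AB}=\{g\in G;\ gA\cap B\ne\emptyset\}.$$

\begin{definition}[\cite{P}]
A subset $A$ of $X$ is \emph{small} if every point of $X$ has a neighborhood $B$ for which $G_{AB}$ is relatively compact. The action is \emph{proper} if $X$ is completely regular and every point has a small neighborhood.
\end{definition}

For locally compact $X$ this is the usual condition that $G_{AB}$ be compact for compact $A$ and $B$. We use the following known criterion, see \cite{AN} and, for locally compact $X$, also \cite{K}.

\begin{theorem}\label{metric}
Suppose $G$ acts properly on a metrizable space $X$. There is a $G$-invariant compatible metric on $X$ if and only if $G\backslash X$ is paracompact.
\end{theorem}

One direction is immediate. If $d$ is invariant and compatible, then $\bar d(\pi x,\pi y)=\inf_g d(x,gy)$ is a compatible metric on $G\backslash X$.

For general topology we refer to \cite{E}. We shall use that a locally compact space is paracompact if and only if it is a topological sum of $\sigma$-compact spaces.

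In an ultrametric space the open balls of radius $2^{-k}$ form a partition $\mathcal P_k$ into clopen sets. Each $\mathcal P_{k+1}$ refines $\mathcal P_k$, and the members of these partitions which contain a given point form a neighborhood base of it. We call $(\mathcal P_k)_{k\ge0}$ a \emph{sequence of ball partitions}.

\begin{lemma}\label{cover}
A regular locally ultrametrizable space $Y$ has a cover by clopen ultrametrizable sets. If $Y$ has a point-countable base, this cover can be chosen point-countable.
\end{lemma}

\begin{proof}
Let $B$ be an ultrametrizable open subset with a sequence of ball partitions. By regularity, every point of $B$ lies in a ball whose closure in $Y$ is contained in $B$. Such a ball is clopen in $Y$, and the maximal ones form a partition of $B$. Now let $B$ run through the ultrametrizable members of a base of $Y$.
\end{proof}

\section{The orbit space of a proper action}\label{nec}

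We begin with the necessary conditions. The arguments for the first two propositions are standard, compare \cite{P} and \cite{A2}.

\begin{proposition}\label{nec1}
Suppose $G$ acts properly on a metrizable space $X$. Then $Y=G\backslash X$ is regular and locally metrizable, and it has a base such that every point lies in at most $\kappa(G)$ of its members.
\end{proposition}

\begin{proof}
Let $A$ be closed and small. If a net $g_ia_i$ with $a_i\in A$ converges to $x$, then the $g_i$ eventually lie in a compact set. Along a subnet $g_i\to g$, so $a_i\to g^{-1}x\in A$. Hence $GA$ is closed. The same holds for closed subsets of $A$, so $\pi|A$ is a closed map to $Y$. Its fibers are compact, since $A\cap Gx$ is a closed subset of $C^{-1}x$, where $C$ is the closure of $G_{A\{x\}}$. Perfect images of metrizable spaces are metrizable, so $\pi(A)$ is closed and metrizable. Every point of $X$ is a closed small set and has a base of closed small neighborhoods. This gives the first two claims.

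Let $\mathcal B$ be a $\sigma$-discrete base of $X$. A compact set meets only countably many members of $\mathcal B$, so an orbit meets at most $\kappa(G)$ of them. The sets $\pi(B)$, $B\in\mathcal B$, form the required base.
\end{proof}

\begin{proposition}\label{nec2}
Suppose $G$ acts properly on a locally compact paracompact space $X$. Then $G\backslash X$ is a topological sum of locally compact spaces $Y_j$ with $\kappa(Y_j)\le\kappa(G)$.
\end{proposition}

\begin{proof}
Write $X$ as a topological sum of $\sigma$-compact spaces $X_i$. The set $GX_i$ is a union of $\kappa(G)$ compact sets, each of which meets finitely many summands. Thus $\pi(X_i)$ meets at most $\kappa(G)$ of the sets $\pi(X_l)$. Consider the equivalence relation on the indices generated by $\pi(X_i)\cap\pi(X_l)\neq\emptyset$. Its classes have at most $\kappa(G)$ elements. Take for the $Y_j$ the unions of the $\pi(X_i)$ over these classes.
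\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
Put $Y=G\backslash X$. We claim that $\pi(Z)$ is closed for every clopen subset $Z$ of $X$. Granting this, write $X$ as a topological sum of $\sigma$-compact spaces $X_i$. Every component of $Y$ is then contained in some $\pi(X_i)$, and so is $\sigma$-compact. The components are open. Hence $Y$ is paracompact and theorem \ref{metric} applies.

Let $y=\pi(x)$ lie in the closure of $\pi(Z)$, and let $G^0$ be the identity component of $G$. By van Dantzig's theorem every compact subgroup of $G/G^0$ lies in a compact open subgroup. So the compact stabilizer $G_x$ lies in an open subgroup of the form $H=LG^0$ with $L$ a compact set. The compact sets $G_{WW}$, where $W$ runs through the compact neighborhoods of $x$, have intersection $G_x$. Thus $G_{WW}\subset H$ for some open neighborhood $W$ of $x$.

Choose a connected open neighborhood $B\subset\pi(W)$ of $y$ and put $W'=HW\cap\pi^{-1}(B)$. Then $W'$ is open and $H$-invariant, $\pi(W')=B$, and $G_{W'W'}\subset H$. Some translate $gZ$ meets $W'$. Since $G^0$ preserves every clopen set, $Z'=HgZ=LgZ$ is clopen. Therefore $\pi(W'\cap Z')$ and $\pi(W'\smallsetminus Z')$ are disjoint open sets which cover $B$. The first is not empty, so it equals $B$. Hence $y\in\pi(Z')=\pi(Z)$.
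\end{proof}

\section{Realizing an orbit space, outline of the proof}

The converses rest on the following two propositions.

\begin{proposition}\label{big}
Suppose $G$ is not $\sigma$-compact. Let $Y$ be covered by at most $\kappa(G)$ clopen metrizable sets $V_\alpha$, each of which is $\sigma$-compact or ultrametrizable. Then $Y$ is the orbit space of a free proper action of $G$ on a topological sum of clopen subsets of the spaces $G\times V_\alpha$.
\end{proposition}

\begin{proposition}\label{countable}
Suppose $G$ is metrizable, $\sigma$-compact and not compact. Let $Y$ have a point-countable cover by clopen ultrametrizable sets. Then $Y$ is the orbit space of a free proper action of $G$ on a metrizable space.
\end{proposition}

Let us deduce the remaining theorems of the introduction.

\begin{proof}[Proof of theorem \ref{B}]
Propositions \ref{nec1} and \ref{nec2} show that a) implies b). For the converse we may treat the summands separately, so assume $\kappa(Y)\le\kappa(G)$. A $\sigma$-compact, locally compact, locally metrizable space is second countable, hence metrizable. If $G$ is $\sigma$-compact, this applies to $Y$ and we take $X=G\times Y$. Otherwise it applies to the clopen $\sigma$-compact subsets of $Y$. At most $\kappa(G)$ of these suffice to cover $Y$, and proposition \ref{big} gives a locally compact metrizable $X$.
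\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
If $G$ is $\sigma$-compact, the orbit spaces in question are paracompact by proposition \ref{nec2}. Otherwise apply theorem \ref{B} to $Y=\omega_1$. This space is covered by the $\aleph_1$ compact open metrizable sets $[0,\alpha]$ and is not paracompact. In both cases theorem \ref{metric} finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{D}]
The conditions are necessary by proposition \ref{nec1}. Sufficiency in a) follows from lemma \ref{cover} and proposition \ref{big}. For b) we use the theorem of Kakutani and Kodaira \cite[8.7]{HR}: a $\sigma$-compact locally compact group $G$ has a compact normal subgroup $K$ such that $G/K$ is metrizable. Apply lemma \ref{cover} and proposition \ref{countable} to $G/K$. A proper action of $G/K$ is also a proper action of $G$.
\end{proof}

The two propositions are proved according to the following plan.
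\begin{enumerate}
\item We well-order the given cover. The members which contain a point $y$ are arranged in a rooted tree, the root being the first of them. Group elements attached to the edges then define a principal $G$-bundle $X$ over $Y$. This is the ``forest construction'' of section \ref{forest}. The action on $X$ is always proper, and the difficulty is to make $X$ metrizable.
\item If $G$ is not $\sigma$-compact, each member of the cover receives group elements which have not been used before. This separates it from the part of the bundle already built, and $X$ falls apart into clopen pieces, see section \ref{fresh}.
\item If $G$ is $\sigma$-compact, countably many group elements have to serve for all members of the cover, and they may cancel each other. We prevent this by growing the trees in a particular way, see section \ref{prune}.
\end{enumerate}

\section{The forest construction}\label{forest}

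Let $(V_\alpha)_{\alpha<\lambda}$ be a cover of $Y$ by clopen metrizable sets, indexed by a cardinal $\lambda$. For $\alpha\le\lambda$ put $Y_\alpha=\bigcup_{\beta<\alpha}V_\beta$, and for $\alpha<\lambda$ put $O_\alpha=V_\alpha\cap Y_\alpha$. Let
$$T=\{(\alpha,y);\ \alpha<\lambda,\ y\in V_\alpha\}$$
be the topological sum of the $V_\alpha$. For $t=(\alpha,y)$ write $q(t)=y$ and call $i(t)=\alpha$ the \emph{index} of $t$. The point of least index in a fiber of $q$ is its \emph{root}. The points which are not roots form the open set $T'=\{(\alpha,y);\ y\in O_\alpha\}$.

\begin{definition}
A \emph{parent map} is a continuous map $p:T'\to T$ with $q(pt)=q(t)$ and $i(pt)<i(t)$. A \emph{labelling} is a locally constant map $\gamma:T'\to G$.
\end{definition}

Fix $p$ and $\gamma$. For every $t$ the sequence $t,pt,p^2t,\dots$ reaches the root of its fiber after finitely many steps, because the indices decrease. So we can define $u:T\to G$ by
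$$u(t)=e\ \text{ if $t$ is a root},\qquad u(t)=\gamma(t)\,u(pt)\ \text{ otherwise}.$$
Write $u_\alpha(y)=u(\alpha,y)$. These functions need not be continuous, but their quotients are.

\begin{lemma}\label{cocycle}
The function $u_\alpha u_\beta^{-1}$ is locally constant on $V_\alpha\cap V_\beta$.
\end{lemma}

\begin{proof}
We use induction on $\max(\alpha,\beta)$ and may assume $\beta<\alpha$. Then $V_\alpha\cap V_\beta\subset O_\alpha$. Near a given point of this set, $\gamma(\alpha,y)$ is a constant $g$ and $p(\alpha,y)=(\delta,y)$ with a constant $\delta<\alpha$. There $u_\alpha u_\beta^{-1}=g\,u_\delta u_\beta^{-1}$, which is locally constant by induction.
\end{proof}

Let $X$ be the \emph{set} $G\times Y$, with $G$ acting by left translations on the first factor, and let $\pi:X\to Y$ be the projection. The maps
$$\varphi_\alpha:G\times V_\alpha\longrightarrow\pi^{-1}(V_\alpha),\qquad\varphi_\alpha(g,y)=(g\,u_\alpha(y),y),$$
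are equivariant bijections. By lemma \ref{cocycle} the transition maps
$$\varphi_\beta^{-1}\varphi_\alpha(g,y)=(g\,u_\alpha(y)u_\beta(y)^{-1},y)$$
are homeomorphisms of $G\times(V_\alpha\cap V_\beta)$. We give $X$ the topology for which all $\varphi_\alpha$ are open embeddings, and call the sets $\pi^{-1}(V_\alpha)$ \emph{charts}.

\begin{lemma}\label{bundle}
The charts are clopen. The action of $G$ on $X$ is continuous, free and proper, and its orbit space is $Y$.
\end{lemma}

\begin{proof}
The map $\pi$ is continuous, open and surjective, and its fibers are the orbits. So $Y$ is the orbit space and the charts are clopen. It follows that $X$ is Hausdorff and completely regular. The action is free and continuous in every chart.

It remains to see that $A=\varphi_\alpha(C\times V_\alpha)$ is small for compact $C\subset G$. A point outside $\pi^{-1}(V_\alpha)$ has the complement of this chart as a neighborhood, and no translate of $A$ meets it. A point inside has a neighborhood $B=\varphi_\alpha(C'\times V_\alpha)$ with $C'$ compact, and $G_{AB}\subset C'C^{-1}$.
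\end{proof}

\section{Groups which are not $\sigma$-compact}\label{fresh}

We prove proposition \ref{big}. Index the given cover by a cardinal $\lambda\le\kappa(G)$. The use of a continuous chain of subgroups below is modelled on the constructions of almost free groups, see \cite{EM}.

\begin{para}[The parent map]
For every $\alpha$ we split $O_\alpha$ into disjoint, possibly empty sets $O_{\alpha,n}$, $n\ge0$, which are clopen in $V_\alpha$. We also choose a locally constant function $\beta_\alpha:O_\alpha\to\alpha$ with $y\in V_{\beta_\alpha(y)}$.

If $V_\alpha$ is $\sigma$-compact, it is second countable. So $O_\alpha$ is covered by countably many sets $V_{\delta_n}$ with $\delta_n<\alpha$. Put
$$O_{\alpha,n}=(V_\alpha\cap V_{\delta_n})\smallsetminus\bigcup_{m<n}V_{\delta_m}$$
and let $\beta_\alpha=\delta_n$ on this set.

Otherwise take a sequence of ball partitions $\mathcal P_n$ of $V_\alpha$. Call a ball \emph{old} if it lies in some $V_\beta$ with $\beta<\alpha$. Let $O_{\alpha,n}$ be the union of those old members of $\mathcal P_n$ which lie in no old member of $\mathcal P_m$ with $m<n$. On each of these balls let $\beta_\alpha$ be constant, equal to such a $\beta$.

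In both cases put $p(\alpha,y)=(\beta_\alpha(y),y)$.
\end{para}

\begin{para}[The labelling]
We construct an increasing chain of open subgroups $H_\alpha$, $\alpha\le\lambda$, with $\kappa(H_\alpha)\le\max(|\alpha|,\aleph_0)$. Let $H_0$ be any $\sigma$-compact open subgroup, and take unions at limit ordinals. For $\alpha<\lambda$ we have $\kappa(H_\alpha)<\kappa(G)$, so $H_\alpha$ has infinite index in $G$. Choose elements $g_{\alpha,n}$, $n\ge0$, for which the cosets $g_{\alpha,n}H_\alpha$ are distinct. Let $H_{\alpha+1}$ be generated by $H_\alpha$ and these elements. Put
$$\gamma(\alpha,y)=g_{\alpha,n}\qquad\text{for }y\in O_{\alpha,n}.$$
Induction on $\alpha$ gives
$$u_\alpha(V_\alpha)\subset H_{\alpha+1}\qquad\text{and}\qquad u_\alpha(O_{\alpha,n})\subset g_{\alpha,n}H_\alpha.\leqno(*)$$
\end{para}

Let $X$ be the resulting bundle. For $\alpha\le\lambda$ let $X_\alpha$ be the subset $H_\alpha\times Y_\alpha$ of $X$. These sets increase with $\alpha$, and for a limit ordinal $\alpha$ we have $X_\alpha=\bigcup_{\beta<\alpha}X_\beta$. The following lemma is the main point.

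\begin{lemma}\label{clopen}
Every $X_\alpha$ is clopen in $X$.
\end{lemma}

\begin{proof}
For $\delta<\alpha$ we have $\varphi_\delta^{-1}(X_\alpha)=H_\alpha\times V_\delta$ by $(*)$. These charts cover $X_\alpha$, so $X_\alpha$ is open. We show by induction on $\delta$ that $\varphi_\delta^{-1}(X_\alpha)$ is closed in $G\times V_\delta$. For $\delta<\alpha$ this is clear from the formula just given.

Let $\delta\ge\alpha$ and $\varphi_\delta(g,y)\in X_\alpha$. Then $y\in Y_\alpha\subset Y_\delta$, so $y\in O_{\delta,n}$ for some $n$. Moreover $g\,u_\delta(y)\in H_\alpha\subset H_\delta$. By $(*)$ this implies $g\in H_\delta g_{\delta,n}^{-1}$. Thus $\varphi_\delta^{-1}(X_\alpha)$ is contained in
$$E=\bigcup_n\,H_\delta g_{\delta,n}^{-1}\times O_{\delta,n}.$$
The sets $H_\delta g_{\delta,n}^{-1}$ are distinct cosets of an open subgroup, and the $O_{\delta,n}$ are closed in $V_\delta$. Hence $E$ is closed in $G\times V_\delta$. But $\varphi_\delta(E)$ lies in $\pi^{-1}(Y_\delta)$, and $X_\alpha$ is closed in $\pi^{-1}(Y_\delta)$ by induction. So $\varphi_\delta^{-1}(X_\alpha)$ is closed in $E$, and therefore in $G\times V_\delta$.
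\end{proof}

\begin{proof}[Proof of proposition \ref{big}]
Call a subset of $X$ \emph{tiled} if it is a disjoint union of open sets, each contained in a chart. Translates and open subsets of tiled sets are tiled. We show by induction on $\alpha\le\lambda$ that $\pi^{-1}(Y_\alpha)$ is tiled. For $\alpha=0$ it is empty.

The set $\pi^{-1}(Y_{\alpha+1})$ is the disjoint union of the chart $\pi^{-1}(V_\alpha)$ and the open subset $\pi^{-1}(Y_\alpha\smallsetminus V_\alpha)$ of $\pi^{-1}(Y_\alpha)$. This settles the successor step.

Let $\alpha$ be a limit ordinal. Then $X_\alpha$ is the disjoint union of the sets $X_{\beta+1}\smallsetminus X_\beta$, $\beta<\alpha$. They are open by lemma \ref{clopen}, and tiled because they lie in $\pi^{-1}(Y_{\beta+1})$. So $X_\alpha$ is tiled. Hence so is $\pi^{-1}(Y_\alpha)$, which is the disjoint union of the translates $gX_\alpha$, $gH_\alpha\in G/H_\alpha$.

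For $\alpha=\lambda$ we obtain a partition of $X$ into open, hence clopen, subsets of charts. Together with lemma \ref{bundle} this proves the proposition.
\end{proof}

\section{Pruning}\label{prune}

We prove proposition \ref{countable}. The cover $(V_\alpha)$ is now point-countable and its members are ultrametrizable. The method is borrowed from the theory of countable Borel equivalence relations. Lemma \ref{links} is a clopen version of a theorem of Feldman and Moore \cite{FM}, and the construction after it imitates the proof that a smooth equivalence relation is hyperfinite, compare \cite{DJK}. What has to be added is that all sets remain clopen, although the set of roots need not be open.

A \emph{link} is a homeomorphism $\theta:D\to D'$ between clopen subsets of $T$ with $q\theta=q$. Inverses and composites of links are links.

\begin{lemma}\label{links}
There is a sequence of links $\theta_n:D_n\to D_n'$, $n\ge0$, such that whenever $q(s)=q(t)$ we have $t=\theta_n(s)$ for some $n$.
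\end{lemma}

\begin{proof}
Sequences of ball partitions of the $V_\alpha$ combine to partitions $\mathcal P_k$ of $T$. For $P\in\mathcal P_k$ the set of all $\beta$ with $q(P)\subset V_\beta$ is non-empty, and countable by point-countability. Enumerate it as $\beta(P,j)$, $j\ge0$, allowing repetitions. Define continuous maps $f_{k,j}:T\to T$ by
$$f_{k,j}(s)=(\beta(P,j),q(s))\qquad\text{for }s\in P\in\mathcal P_k.$$
If $q(s)=q(t)$, then for large $k$ the member $P$ of $\mathcal P_k$ containing $s$ satisfies $q(P)\subset V_{i(t)}$. So $t=f_{k,j}(s)$ for some $k$ and $j$.

For two maps $f,f'$ of this countable family put
$$D=\{s;\ f'f(s)=s\},\qquad D'=\{t;\ ff'(t)=t\}.$$
Each of these sets is defined by the equality of two locally constant indices, so it is clopen. The map $f:D\to D'$ is a link with inverse $f'$. Given $s$ and $t$ in the same fiber, choose $f$ and $f'$ with $f(s)=t$ and $f'(t)=s$. The corresponding link maps $s$ to $t$.
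\end{proof}

\begin{para}[The parent map]
We remove the points of $T'$ from $T$ in countably many rounds. Put $T_0=T$. Given a clopen set $T_n$, define
\begin{align*}
B_n&=\{t\in T_n\cap D_n;\ \theta_nt\in T_n\text{ and }i(\theta_nt)<i(t)\},\\
A_n&=\{t\in B_n;\ \theta_nt\notin B_n\},\\
T_{n+1}&=T_n\smallsetminus A_n.
\end{align*}
These sets are clopen, and the $A_n$ are pairwise disjoint. A root lies in no $B_n$, hence in every $T_n$.

Let $t\in T'$, let $r$ be the root of its fiber and choose $n$ with $\theta_nt=r$. If $t$ has not been removed before round $n$, then $t\in B_n$ and $r\notin B_n$, so $t\in A_n$. Therefore $T'$ is the disjoint union of the $A_n$. For $t\in A_n$ we put $pt=\theta_nt$ and call $n$ the \emph{level} of $t$. Then $p$ is a parent map with the following two properties.
\begin{itemize}
\item[a)] If $pt$ is not a root, its level is greater than that of $t$. Indeed, $\theta_n(A_n)\subset T_n\smallsetminus B_n\subset T_{n+1}$.
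\item[b)] Distinct points with the same parent have distinct levels. Indeed, $\theta_n$ is injective.
\end{itemize}
\end{para}

\begin{para}[The labelling]
Let $C_0\subset C_1\subset\cdots$ be compact symmetric subsets of $G$ whose interiors cover $G$. We choose elements $g_0,g_1,\dots$ of $G$ inductively. Let $W_n$ be the finite set of all products
$$g_{n_1}g_{n_2}\cdots g_{n_r},\qquad n_1<n_2<\dots<n_r<n,\quad r\ge0.$$
Since $G$ is not compact, there is an element $g_n\notin W_n^{-1}C_nW_n$. Put $\gamma(t)=g_n$ for $t\in A_n$.
\end{para}

Let $\Theta_N$ be the finite set of all links
$$\theta_{m_1}^{-1}\cdots\theta_{m_l}^{-1}\,\theta_{n_r}\cdots\theta_{n_1},\qquad n_1<\dots<n_r<N,\quad m_1<\dots<m_l<N,$$
where $r,l\ge0$.

\begin{lemma}\label{far}
If $q(s)=q(t)$ and $u(s)u(t)^{-1}\in C_N$, then $t=\theta(s)$ for some $\theta\in\Theta_N$.
\end{lemma}

\begin{proof}
We may assume $s\ne t$. Let $a$ be the first point which the paths from $s$ and from $t$ to the root have in common. Let $n_1,\dots,n_r$ and $m_1,\dots,m_l$ be the levels of the points before $a$ on these two paths. Both sequences increase strictly, by a). We have
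$$u(s)u(t)^{-1}=(g_{n_1}\cdots g_{n_r})(g_{m_1}\cdots g_{m_l})^{-1},$$
and $t=\theta_{m_1}^{-1}\cdots\theta_{m_l}^{-1}\theta_{n_r}\cdots\theta_{n_1}(s)$. It remains to show that the largest level $n$ which occurs is less than $N$.

If $r,l>0$ then $n_r\ne m_l$, by b). So $n$ occurs exactly once. Since $C_N$ is symmetric, we may interchange $s$ and $t$ and assume $n=n_r$. Then $u(s)u(t)^{-1}=w\,g_n\,{w'}^{-1}$ with $w,w'\in W_n$. This element is not in $C_n$, by the choice of $g_n$. Hence $n<N$.
\end{proof}

Let $X$ be the bundle defined by $p$ and $\gamma$, and put $U_{m,\alpha}=\varphi_\alpha(\operatorname{int}C_m\times V_\alpha)$. These open sets cover $X$.

\begin{lemma}\label{locfin}
For every $m$ the family $(U_{m,\alpha})_{\alpha<\lambda}$ is locally finite in $X$.
\end{lemma}

\begin{proof}
Let $x=\varphi_\beta(g,y)$. Choose a compact neighborhood $C$ of $g$ and a number $N$ with $C^{-1}C_m\subset C_N$. The links in $\Theta_N$ are finite in number and have clopen domains. So there are a neighborhood $B$ of $y$ in $V_\beta$ and a finite set $F$ of indices such that $i(\theta(\beta,z))\in F$ whenever $z\in B$, $\theta\in\Theta_N$ and $\theta(\beta,z)$ is defined.

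Suppose the neighborhood $\varphi_\beta(C\times B)$ of $x$ meets $U_{m,\alpha}$. Then $h\,u_\beta(z)=h'u_\alpha(z)$ for some $h\in C$, $h'\in C_m$ and $z\in B\cap V_\alpha$. Thus $u_\beta(z)u_\alpha(z)^{-1}=h^{-1}h'\in C_N$, and lemma \ref{far} gives $\alpha\in F$.
\end{proof}

\begin{proof}[Proof of proposition \ref{countable}]
By lemma \ref{bundle} only the metrizability of $X$ remains to be shown. The chart $\pi^{-1}(V_\alpha)$ is metrizable, so it has a base $\bigcup_k\mathcal B_{\alpha,k}$ with each $\mathcal B_{\alpha,k}$ locally finite in the chart. Since the chart is closed, $\mathcal B_{\alpha,k}$ is locally finite in $X$. By lemma \ref{locfin}, for fixed $m$ and $k$ the family
$$\{B\cap U_{m,\alpha};\ \alpha<\lambda,\ B\in\mathcal B_{\alpha,k}\}$$
is locally finite. Together these countably many families form a base of the regular space $X$. So $X$ is metrizable by the Nagata--Smirnov theorem.
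\end{proof}

This completes the proofs of all theorems stated in the introduction.

\section{Concluding remarks}

\begin{para}
Proposition \ref{big} does not require $G$ to be metrizable. Applied to $\omega_1$ it gives a locally compact paracompact space. Together with proposition \ref{nec2} we obtain, for an arbitrary locally compact group $G$: all proper actions of $G$ on locally compact \emph{paracompact} spaces have paracompact orbit spaces if and only if $G$ is $\sigma$-compact. In theorem \ref{A}, however, metrizability of $G$ cannot be omitted.
\end{para}

\begin{counterexample}
Let $I$ be an uncountable set. Let $K=\{\pm1\}^I$ act coordinatewise on the discrete group $N=\bigoplus_I\mathbb Z/3$, and put $G=N\rtimes K$. This group is not $\sigma$-compact. We claim that every proper action of $G$ on a locally compact metrizable space $X$ has a paracompact orbit space.

For $S\subset I$ let $N_S$ consist of the elements of $N$ supported in $S$, and let $K^S$ consist of the elements of $K$ which equal $1$ on $S$. Write $X$ as a topological sum of $\sigma$-compact spaces $X_j$. The elements of $K$ fixing a countable dense subset of $X_j$ form a $G_\delta$-subgroup. Hence $K^{S_j}$ fixes $X_j$ pointwise for some countable set $S_j$.

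For a set $J$ of indices put $X_J=\bigcup_{j\in J}X_j$ and $S(J)=\bigcup_{j\in J}S_j$. Call $J$ \emph{saturated} if $X_J$ is invariant under $N_{S(J)}K$. Unions of chains of saturated sets are saturated. Since a compact set meets only finitely many $X_j$, every $J$ lies in a smallest saturated set, of cardinality at most $\max(|J|,\aleph_0)$.

Let $J$ be saturated and $S=S(J)$. We show that $\pi(X_J)$ is closed. Suppose $g_nx_n\to x$ with $x_n\in X_J$. By properness there is a finite set $E\subset I$ such that the stabilizers of all points near $x$ lie in $N_EK$. Thus $g_nK^Sg_n^{-1}\subset N_EK$ for large $n$. Write $g_n=v_nk_n$ with $v_n\in N$ and $k_n\in K$. Conjugating the sign change at a single coordinate $\xi\notin S\cup E$, we find $v_n(\xi)=0$. So $g_n\in N_EN_SK$, and $x$ lies in the closed set $N_EX_J$.

Now $\pi(X_J)$ is paracompact for saturated $J$, by induction on $|J|$. For countable $J$ it is $\sigma$-compact. An uncountable $J$ is the union of a continuous increasing chain of saturated sets $J_\alpha$ of smaller cardinality, with $J_0=\emptyset$. Then $\pi(X_J)$ is the topological sum of the clopen sets $\pi(X_{J_{\alpha+1}})\smallsetminus\pi(X_{J_\alpha})$. Taking for $J$ the set of all indices proves the claim.
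\end{counterexample}

\begin{para}
One may ask whether separation properties of the orbit space force an invariant metric to exist on a locally compact metrizable $X$. Hereditary collectionwise normality does not, as $\omega_1$ shows. For perfect normality the answer depends on set theory. Under the continuum hypothesis there is a perfectly normal, locally compact, locally countable space which is separable and not Lindel\"of \cite{JKR}. It is not paracompact, and it is an orbit space by theorem \ref{B}. On the other hand, Larson and Tall \cite{LT} proved, relative to a supercompact cardinal, that consistently all locally compact perfectly normal spaces are paracompact.
\end{para}

\begin{para}
Many classical non-metrizable spaces satisfy the condition of theorem \ref{D} b). An example is Heath's space \cite{He}. Its points are the real numbers and the two-element subsets of $\mathbb R$. The latter are isolated, and the basic neighborhoods of a real number $x$ are the sets $\{x\}\cup\{\{x,y\};\ 0<|x-y|<1/n\}$. This space is regular and locally ultrametrizable, has a point-countable base and is not normal. By contrast $\omega_1$ has no point-countable base, so the two classes in theorem \ref{D} are different.
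\end{para}

\begin{para}
The question in \cite[10.1]{AMN} has a positive answer, which is also found by passing to the orbit space. Let $G$ act properly on a locally compact $\sigma$-compact space $X$ with a complete invariant compatible metric $d$. The question is whether there is a proper invariant compatible metric locally identical with $d$.

The quotient metric $\bar d$ is complete, because a sequence with summable consecutive distances lifts to such a sequence in $X$. By \cite{WJ} there is a proper compatible metric $\rho$ on $G\backslash X$ which is locally identical with $\bar d$. Put $d_1(x,y)=\max(d(x,y),\rho(\pi x,\pi y))$. This metric is invariant, and locally identical with $d$ because $\bar d(\pi x,\pi y)\le d(x,y)$. Its balls have relatively compact images in $G\backslash X$. For metrics with this last property, a locally identical proper invariant metric is provided by \cite[10.1]{AMN}.
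\end{para}

\begin{para}
Three questions remain open. Which locally compact spaces, without the hypothesis of theorem \ref{B}, are orbit spaces of proper actions on locally compact metrizable spaces? Which non-metrizable groups have property a) of theorem \ref{A}? And are the conditions of proposition \ref{nec1} sufficient for every locally ultrametrizable space and every non-compact metrizable group? Theorems \ref{B} and \ref{D} answer the last question positively when the space is locally compact or the group is $\sigma$-compact.
\end{para}

\end{document}
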